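\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Complete expansions for fractional local times]{Approximation of fractional local times:\\ complete expansions and optimal conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

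\begin{abstract}
We expand kernel statistics of a discretely observed fractional Brownian motion in the derivatives of its local time, up to the last derivative that exists. The remainder converges stably, as a process, to a Brownian motion run at the local time. This holds for every Hurst parameter $H\in(0,1)$, including the critical values $1/(2\ell+1)$, and for every bandwidth $h$ such that $h\to0$ and $nh\to\infty$, where $n$ is the sampling frequency. For $h=n^{-H}$ we find the necessary and sufficient condition on the kernel, and we prove that no estimator of the local time or of its derivatives has a better rate. As a consequence, we prove the conjecture of Jaramillo, Nourdin and Peccati on uniform convergence, and we find the limit of their statistic in all the cases that they left open. The proofs combine Fourier analysis, martingales and Gaussian integration by parts.
\end{abstract}
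\maketitle

\section{Introduction}

\subsection{Overview}
Let $X=\{X_t: t\ge0\}$ be a fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$, and fix a level $\lambda\in\R$. We are interested in the processes
\begin{equation}\label{e:stat}
t\mapsto\frac1{nh}\sum_{i=1}^{\lfloor nt\rfloor}f\Big(\frac{X_{i/n}-\lambda}{h}\Big),
\end{equation}
where $f$ is a real kernel and the bandwidth $h=h_n$ tends to zero. Jaramillo, Nourdin and Peccati \cite{JNP} showed that, for small $H$, the first two terms in the asymptotics of \eqref{e:stat} are given by derivatives of the local time of $X$. Here we give all such terms, identify the fluctuations of what remains, and determine for which kernels this description is valid.

\subsection{Statistical motivations and the semimartingale case}
The process \eqref{e:stat} is the kernel estimator of the local time. For diffusions and $h=n^{-1/2}$, Jacod \cite{Jac} proved that its error is asymptotically mixed Gaussian, with rate $n^{-1/4}$. Kernels of `zero energy', that is, with $\int f=0$, appear in nonstationary regression, see \cite{WP}. Rates that are optimal among all estimators are known for Brownian motion and symmetric stable processes \cite{AL}, and limit theorems for stable processes are proved in \cite{AJP}. As the last reference points out, the corresponding theory for fBm has remained incomplete.

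\subsection{Local times}
Throughout the paper,
\[
r:=\frac{1-H}{2H},\qquad H_\ell:=\frac1{2\ell+1},
\]
so that $\ell<r$ if and only if $H<H_\ell$. Let $p_\ep$ be the centered Gaussian density with variance $\ep$. For an integer $0\le\ell<r$, the limit
\[
L^{(\ell)}_t:=\lim_{\ep\to0}\int_0^tp_\ep^{(\ell)}(X_s-\lambda)\,ds
\]
exists in $L^2(\Omega)$ and has a version that is continuous in $t$, see \cite{GH,JNP}. The process $L:=L^{(0)}$ is the local time at $\lambda$, and $(-1)^\ell L^{(\ell)}$ is its $\ell$-th derivative with respect to $\lambda$. Note that $\E L_t=\int_0^tp_{s^{2H}}(\lambda)ds>0$ for $t>0$.

\subsection{The fractional case}\label{ss:frac}
For $f\in L^1\cap L^2$, the law of large numbers for \eqref{e:stat} is due to Jeganathan \cite{Jeg}, see also \cite{PR}. In \cite{Jeg3} he obtained mixed Gaussian finite-dimensional limits for $H>1/3$, $h=n^{-H}$ and zero energy kernels, under additional integrability assumptions.

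The paper \cite{JNP} deals with $f=g^{(\ell)}$ and $h=n^{-a}$. Its main result, Theorem 1.5 (we use the numbering of the arXiv version), gives convergence to a multiple of $L^{(\ell)}$ when $a\le H<H_\ell$, $g\in W^{\ell,1}$, $g^{(\ell)}\in L^2$ and $g$ has a moment of positive order. For $\ell\ge1$, the convergence is shown to be uniform on $[0,T]$ when $H<1/(2\ell+2)$, and uniformity for all $H<H_\ell$ is conjectured in Remark 1.7 there. The range $H\ge H_\ell$ is left open, as are the fluctuations around the local time for $H\ge1/3$.

More is known when the sum in \eqref{e:stat} is replaced by a time integral. Following Hu, Nualart and Xu \cite{HNX}, the fluctuations around the local time were found for all $H$ by Jaramillo, Nourdin, Nualart and Peccati \cite{JNNP}; they are mixed Gaussian for $H\ge1/3$. Hong, Liu and Xu \cite{HLX} proved functional mixed Gaussian limits down to $H=1/5$ under moment conditions. Hong \cite{Hong} treated derivatives of any order, for Schwartz kernels with suitable vanishing moments. The last two papers also cover other Gaussian processes and higher dimensions, which we do not consider. These results do not yield the fluctuations of \eqref{e:stat}: when $h=n^{-H}$, the discretization error is as large as the mixed Gaussian term, and for $h\ll n^{-H}$ it dominates.

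\subsection{A representative statement}
Let $W$ be a Brownian motion independent of $X$. The symbol $\Longrightarrow$ denotes stable convergence in law in $D[0,T]$, for every $T>0$. We write $\hat f(\xi)=\int e^{-\ii\xi x}f(x)dx$, $\mu[g]=\int g$, and
\begin{equation}\label{e:Theta}
A:=\int_\R e^{-|u|^{2H}/2}du,\qquad
\Theta(\xi):=\sum_{k\in\Z}e^{-\xi^2|k|^{2H}/2}-A|\xi|^{-1/H}\quad(\xi\ne0).
\end{equation}
The next theorem describes the statistic of \cite{JNP} on the whole square $(H,a)\in(0,1)\times(0,1]$, without any moment condition.

\begin{Theorem}\label{t:rep}
Let $\ell\ge0$ be an integer, and let $g\in L^1(\R)$ have distributional derivative $f:=g^{(\ell)}\in L^2(\R)$. For $a>0$, put $G^{(n)}_t:=\sum_{i=1}^{\lfloor nt\rfloor}f(n^a(X_{i/n}-\lambda))$.
\begin{enumerate}
\item If $a\vee H<H_\ell$, then for every $T>0$,
\[
\E\sup_{t\in[0,T]}\big|n^{a(\ell+1)-1}G^{(n)}_t-\mu[g]L^{(\ell)}_t\big|^2\to0 .
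\]
\item If $H<a=H_\ell<1$, then $n^{a(\ell+1)-1}G^{(n)}\Longrightarrow\mu[g]L^{(\ell)}+\|f\|_2W_L$.
\item If $a\le H=H_\ell$, then $(\log n)^{-1/2}n^{a(\ell+1)-1}G^{(n)}\Longrightarrow\sqrt{aA/\pi}\,\mu[g]\,W_L$.
\item If $a\le H$ and $H>H_\ell$, then $n^{a(r+1)-1}G^{(n)}\Longrightarrow\sigma W_L$, where
\[
\sigma^2=\frac1{2\pi}\int_\R|\hat f(\xi)|^2\big(A|\xi|^{-1/H}+\one_{\{a=H\}}\Theta(\xi)\big)d\xi .
\]
\item If $H\vee H_\ell<a<1$, then $n^{(a-1)/2}G^{(n)}\Longrightarrow\|f\|_2W_L$.
\item If $a=1$ and $f\in L^1(\R)$, the finite-dimensional distributions of $G^{(n)}$ converge stably to those of $t\mapsto\int_{[0,L_t]\times\R}f(x)\Pi(du,dx)$. Here $\Pi$ is a Poisson measure with Lebesgue intensity, independent of $X$.
\end{enumerate}
\end{Theorem}

Point (1) contains the conjecture of \cite{JNP}, and the other points show that its range cannot be enlarged. If $a>1$ and $f\in L^1$, then $\E\sup_{t\le T}|G^{(n)}_t|=O(n^{1-a})$.

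\subsection{Some heuristic considerations}
The statistic \eqref{e:stat} is the sum of $\int f(x)L_t(\lambda+hx)dx$, where $L_t(y)$ is the local time at $y$, and of a discretization error. In the first term one can apply Taylor's formula up to the regularity $r$ of the local time, which leaves a remainder of size $h^r$. The second term has size at most $(nh)^{-1/2}$. The two sizes agree when $h=n^{-H}$. Both errors are superpositions of the processes $e^{\ii\xi X_s}$ with large $\xi$, and such a process forgets its past in a time $|\xi|^{-1/H}$. The errors should therefore be close to martingales that move only when $X$ is near $\lambda$. At frequency $\xi$, the variance per unit time is $A|\xi|^{-1/H}$ for the time integral and $n^{-1}\Theta(n^{-H}\xi)$ for the discretization error.

\subsection{Further notation}\label{ss:not}
All kernels are real. For a kernel $\phi$ we set
\[
S^{(n)}_t[\phi]:=\frac1n\sum_{i=1}^{\lfloor nt\rfloor}\phi(X_{i/n}-\lambda),\qquad
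I_t[\phi]:=\int_0^t\phi(X_s-\lambda)ds,\qquad \Delta^{(n)}:=S^{(n)}-I .
\]
Let $\mathcal H$ be the real span of $L^2(\R)$ and of the distributions $\delta_0^{(k)}$, $0\le k<r$. We extend $I$ linearly to $\mathcal H$ by $I[\delta_0^{(k)}]:=L^{(k)}$, and define
\[
\rho(\xi):=(1+|\xi|)^{-1/H},\qquad\|\psi\|_*^2:=\int_\R|\hat\psi(\xi)|^2\rho(\xi)d\xi<\infty\quad(\psi\in\mathcal H).
\]
The dilation $\psi_h$ is defined by $\hat\psi_h(\xi)=\hat\psi(h\xi)$. Thus \eqref{e:stat} is $S^{(n)}[f_h]$.

Let $\mathcal P$ be the set of polynomials $P(\xi)=\sum_{0\le k<r}c_k(\ii\xi)^k$ with real $c_k$. For $P\in\mathcal P$, put $f^P:=f-\sum_kc_k\delta_0^{(k)}$. The remainder of the corresponding expansion is
\begin{equation}\label{e:R}
R^{(n)}_t:=S^{(n)}_t[f_h]-\sum_{0\le k<r}c_kh^kL^{(k)}_t=\Delta^{(n)}_t[f_h]+I_t[f^P_h].
\end{equation}
Its size is governed by
\[
V(h):=\int_{|\xi|>h}|\hat f(\xi)-P(\xi)|^2|\xi|^{-1/H}d\xi ,
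\]
which is finite for $h>0$ and $f\in L^2$. We consider a finite energy condition and a critical condition:
\begin{itemize}
\item[(E)] $V(0)<\infty$;
\item[(C)] $\hat f(\xi)-P(\xi)\sim z\xi^r$ as $\xi\downarrow0$, for some complex $z\ne0$.
\end{itemize}
Under (C), $V(h)\sim2|z|^2\log(1/h)$.

The function $\Theta$ is continuous off the origin and tends to $1$ at infinity. Comparing the sum in \eqref{e:Theta} with an integral gives $\Theta\le1$, and \eqref{e:var} below shows that $\Theta\ge0$. We put
\[
\sigma_\theta(f)^2:=\frac1{2\pi}\int_\R|\hat f(\xi)|^2\Theta(\xi/\theta)d\xi\quad(\theta>0),\qquad\sigma_0(f):=\|f\|_2 .
\]
Then $\sigma_\theta(f)$ is continuous in $\theta\in[0,\infty)$ and bounded by $\|f\|_2$. The letters $c,C$ denote positive constants that do not depend on $n$ or $h$.

\subsection{Main results}
Our first result is non-asymptotic and uniform in time.

\begin{Theorem}\label{t:max}
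There is a constant $C$, depending only on $H$ and $T$, such that for all $\psi\in\mathcal H$, $\phi\in L^2(\R)$ and $n\ge1$,
\begin{equation}\label{e:max}
\E\sup_{t\le T}|I_t[\psi]|^2\le C\|\psi\|_*^2,\qquad
\E\sup_{t\le T}|\Delta^{(n)}_t[\phi]|^2\le\frac Cn\|\phi\|_2^2 .
\end{equation}
Consequently, for all $f\in L^2(\R)$, $P\in\mathcal P$ and $h>0$,
\begin{equation}\label{e:maxR}
\E\sup_{t\le T}|R^{(n)}_t|^2\le C\bigg(\frac{\|f\|_2^2}{nh}+h^{2r}\int_\R\frac{|\hat f(\xi)-P(\xi)|^2}{(h+|\xi|)^{1/H}}d\xi\bigg).
\end{equation}
\end{Theorem}

\begin{Remark}[Comparison with the rates of \cite{JNP}]
Let $\ell<r$, $g\in L^1$, $f=g^{(\ell)}\in L^2$ and $P(\xi)=\mu[g](\ii\xi)^\ell$. Then \eqref{e:maxR} reads
\begin{equation}\label{e:lln}
\E\sup_{t\le T}\big|h^{-\ell}S^{(n)}_t[f_h]-\mu[g]L^{(\ell)}_t\big|^2
\le\frac{C\|f\|_2^2}{nh^{2\ell+1}}+C\int_\R\xi^{2\ell}|\hat g(h\xi)-\hat g(0)|^2\rho(\xi)d\xi .
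\end{equation}
The integral tends to zero with $h$, by dominated convergence. It is at most $Ch^{2\kappa}(\int|x|^\kappa|g|)^2$ if $0<\kappa\le1$ and $\ell+\kappa<r$. For $h=n^{-a}$ and $a\le H$, the right side of \eqref{e:lln} is then $O(n^{-2a\kappa})$. This extends the bound $n^{-(2a\kappa)\wedge\kappa}$, for fixed $t$ and $\kappa<1/2$, of \cite[Theorem 1.5]{JNP}. (That bound is printed for the norm, but its proof estimates the square. The bias for $\ell=\lambda=0$ and $\hat g(\xi)=e^{-|\xi|^\alpha}$, with $\alpha\downarrow\kappa$, shows that the power $h^{2\kappa}$ cannot be raised.) Adding the next Taylor term to $P$ shows in the same way that the second order convergence in \cite[Theorem 1.9]{JNP} is uniform on $[0,T]$ whenever $a\vee H<H_{\ell+1}$.

The sums in \cite{JNP} stop at $\lfloor nt\rfloor-1$. This shift of time by $1/n$ does not affect the weak limits. It does not affect \eqref{e:lln} either, because $\E\max_{1\le i\le nT}|n^{-1}f_h(X_{i/n}-\lambda)|^2\le C\|f\|_2^2/(nh)$.
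\end{Remark}

The next result describes the two terms in \eqref{e:R} and their sum.

\begin{Theorem}\label{t:clt}
Let $H\in(0,1)$, $0\ne f\in L^2(\R)$ and $P\in\mathcal P$. Assume that $h\to0$ and $nh\to\infty$.
\begin{enumerate}
\item[(i)] If $n^Hh\to\theta\in[0,\infty)$, then $\sqrt{nh}\,\Delta^{(n)}[f_h]\Longrightarrow\sigma_\theta(f)W_L$.
\item[(ii)] Under {\rm(E)} or {\rm(C)}, $h^{-r}V(h)^{-1/2}I[f^P_h]\Longrightarrow\sqrt{A/(2\pi)}\,W_L$.
\item[(iii)] Under {\rm(E)} or {\rm(C)},
\[
\frac{R^{(n)}}{v_n}\Longrightarrow W_L,\qquad\text{where}\quad v_n^2:=\frac{\sigma_{n^Hh}(f)^2}{nh}+\frac A{2\pi}h^{2r}V(h).
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}[Checking the conditions]
Suppose that $\int(1+|x|)^r|f(x)|dx<\infty$ and take $c_k=\frac{(-1)^k}{k!}\int x^kf(x)dx$. If $r$ is not an integer, the norm of $\xi\mapsto e^{-\ii\xi x}-\sum_{k<r}(-\ii\xi x)^k/k!$ in $L^2(|\xi|^{-1/H}d\xi)$ equals $C|x|^r$, so (E) holds by Minkowski's inequality. If $r$ is an integer, Taylor's formula gives (C) when $\int x^rf\ne0$. It gives (E) when $\int x^rf=0$ and $f$ has a moment of order greater than $r$. Condition (C) also holds, with $P=1$, for the symmetric $\alpha$-stable density at $H=1/(2\alpha+1)$, a critical case raised as a question in \cite{HLX}. For one-dimensional fBm, point (ii) thus extends the mixed Gaussian limits of \cite{HLX,Hong}.
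\end{Remark}

For the classical bandwidth, the central limit theorem holds exactly when the formula for its variance is finite.

\begin{Theorem}\label{t:iff}
Let $H\in(0,1)$, $f\in L^1(\R)\cup L^2(\R)$, $P\in\mathcal P$ and $h=n^{-H}$. The following are equivalent:
\begin{enumerate}
\item[(a)] $n^{(1-H)/2}R^{(n)}\Longrightarrow\sigma W_L$ for some $\sigma\in[0,\infty)$;
\item[(b)] for some $t>0$, the sequence $n^{(1-H)/2}R^{(n)}_t$ has a tight subsequence;
\item[(c)] $f\in L^2(\R)$ and {\rm(E)} holds.
\end{enumerate}
In that case,
\begin{equation}\label{e:sigma}
\sigma^2=\frac1{2\pi}\int_\R\Big(|\hat f(\xi)|^2\Theta(\xi)+A\,|\hat f(\xi)-P(\xi)|^2|\xi|^{-1/H}\Big)d\xi .
\end{equation}
\end{Theorem}

In \cite{JNP} it is asked which bandwidth minimizes the mean square error. The last result answers this in a strong form: with a suitable kernel, the bandwidth $n^{-H}$ gives the best rate among all functions of the observations.

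\begin{Theorem}\label{t:low}
Let $H<H_\ell$ and $t>0$. For all large $n$,
\[
c\,n^{H(2\ell+1)-1}\le\E\Big|L^{(\ell)}_t-\E\big[L^{(\ell)}_t\,\big|\,X_{i/n},\,i\ge1\big]\Big|^2\le C\,n^{H(2\ell+1)-1}.
\]
This rate is attained by $h^{-\ell}S^{(n)}_t[f_h]$ with $h=n^{-H}$, for every $f\in L^2(\R)$ that satisfies {\rm(E)} with $P(\xi)=(\ii\xi)^\ell$.
\end{Theorem}

\begin{Remark}
Minimizing the integrand in \eqref{e:sigma} shows that the best of these kernels is given by $\hat f(\xi)=(\ii\xi)^\ell A/(A+|\xi|^{1/H}\Theta(\xi))$. We do not claim that the resulting constant is optimal among all estimators.
\end{Remark}

The use of a Brownian martingale representation for these functionals, with a splitting of the bracket according to frequency, comes from \cite{JNNP}. The decomposition into a martingale and a potential goes back to Gordin \cite{Gor}, and (E) is an analogue of the condition of Kipnis and Varadhan \cite{KV}. Quadrature estimates related to the second inequality in \eqref{e:max} can be found in \cite{Alt,BDG}.

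\subsection{Plan}
Section \ref{s:pre} collects the tools. Theorems \ref{t:max} and \ref{t:clt} are proved in Sections \ref{s:max} and \ref{s:clt}, Theorems \ref{t:iff} and \ref{t:low} in Section \ref{s:opt}, and Theorem \ref{t:rep} in Section \ref{s:rep}. The Appendix contains the proofs of two technical lemmas.

\section{Preliminaries}\label{s:pre}

\subsection{Moving average representation and stable convergence}
We may assume that
\[
X_t=c_H\int_{-\infty}^t\big((t-u)^{H-1/2}-(-u)_+^{H-1/2}\big)dB_u ,
\]
where $B$ is a two-sided Brownian motion and $\E X_1^2=1$. Let $\Fc_t$ be generated by the increments of $B$ before time $t$, and write $\E_t=\E[\,\cdot\,|\Fc_t]$. For $0\le t\le s$, put $Y_{t,s}:=\E_tX_s$. The variable $X_s-Y_{t,s}$ is independent of $\Fc_t$ and has variance $\beta(s-t)^{2H}$, where $\beta:=c_H^2/(2H)\in(0,1]$. Hence
\begin{equation}\label{e:E}
\Ec_t(s,\xi):=\E_te^{\ii\xi X_s}=\exp\Big(\ii\xi Y_{t,s}-\frac\beta2\xi^2(s-t)^{2H}\Big).
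\end{equation}
Differentiating the kernel, we see that $s\mapsto Y_{t,s}$ is absolutely continuous on compact subsets of $[t,\infty)$, with
\begin{equation}\label{e:dY}
\|\partial_sY_{t,s}\|_{L^p(\Omega)}\le C_p(s-t)^{H-1},\qquad 1\le p<\infty .
\end{equation}
Since the density of $X_s$ is at most $s^{-H}$, we also have
\begin{equation}\label{e:dens}
\E|\phi(X_s-\lambda)|\le s^{-H}\|\phi\|_1 .
\end{equation}

We use the following special case of \cite[Theorem IX.7.3]{JS}. Let $m_n$ be real progressively measurable processes with $\E\int_0^tm_n^2<\infty$ for all $t$. If, for every $t>0$,
\begin{equation}\label{e:JS}
\int_0^tm_n(u)du\stackrel\Pb\to0\qquad\text{and}\qquad\int_0^tm_n(u)^2du\stackrel\Pb\to\sigma^2L_t ,
\end{equation}
then $\int_0^\cdot m_n\,dB\Longrightarrow\sigma W_L$.

\subsection{Covariance estimates}
For $s<s'$, the correlation of $X_s$ and $X_{s'}-X_s$ is at most $\sqrt{1-\beta}$ in absolute value. This gives the two-point form of local nondeterminism:
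\begin{equation}\label{e:lnd}
\Var[\xi X_s-\eta X_{s'}]\ge c\big((\xi-\eta)^2s^{2H}+\eta^2(s'-s)^{2H}\big),\qquad0\le s\le s'.
\end{equation}
We often use that $\rho\in L^1(\R)$ and that
\begin{equation}\label{e:rho}
\frac1n\sum_{1\le i\le nT}e^{-c\xi^2(i/n)^{2H}}\le\int_0^Te^{-c\xi^2s^{2H}}ds\le C\rho(\xi).
\end{equation}
The next lemma is proved in the Appendix.

\begin{Lemma}\label{l:schur}
Let $w(u,\xi)\ge0$ be $1/n$-periodic in $u$, and put $\bar w(\xi):=n\int_0^{1/n}w(u,\xi)du$. For every $c>0$ there is $C=C(c,H,T)$ such that
\[
\int_{[\frac1n,T]^2}\int_{\R^2}w(u,\xi)w(u',\eta)e^{-c\Var[\xi X_u-\eta X_{u'}]}d\xi\,d\eta\,du\,du'\le C\int_\R\bar w(\xi)^2\Big(\rho(\xi)+\frac1n\Big)d\xi .
\]
If $w$ does not depend on $u$, the integral over $[0,T]^2\times\R^2$ is at most $C\int w^2\rho$.
\end{Lemma}

\subsection{An averaging lemma}
In this subsection, $\{Z_{u,v}:u,v\ge0\}$ is one of the two Gaussian fields
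\[
Z_{u,v}=Y_{u,u+v}-X_u\qquad\text{or}\qquad Z_{u,v}=X_{u+v}-X_u .
\]
Let $\gamma(u,\xi,dv)$ be a deterministic measurable family of complex measures on $[0,\infty)$ that is $1/n$-periodic in $u$. For $\ep\ge0$, put
\[
\gamma^\ep(u,\xi):=\int e^{\ep\xi^2v^{2H}}|\gamma|(u,\xi,dv),\qquad
\|\gamma\|_{n,\ep}^2:=n\int_0^{1/n}\!\!\int_\R\gamma^\ep(u,\xi)^2d\xi\,du .
\]
A sequence $\{\gamma_n\}$ of such families is called \emph{admissible} if:
\begin{itemize}
\item[(A1)] $\gamma_n(u,\xi,\cdot)=0$ unless $k_n\le|\xi|\le K_n$, where $k_n\to\infty$ and $K_n/n\to0$;
\item[(A2)] $\sup_n\|\gamma_n\|_{n,\ep}<\infty$ for some $\ep\in(0,1]$;
\item[(A3)] $\|\gamma_n(\cdot,\cdot+\zeta,\cdot)-\gamma_n\|_{n,0}\to0$ for every $\zeta\in\R$.
\end{itemize}
Admissible sequences form a vector space. We associate with $\gamma_n$ the quantities
\begin{gather*}
Q_n(u,\xi):=\int e^{\ii\xi Z_{u,v}}\gamma_n(u,\xi,dv),\qquad
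m_n(u):=\frac1{2\pi}\int_\R e^{\ii\xi(X_u-\lambda)}Q_n(u,\xi)d\xi,\\
s_n^2:=\frac n{2\pi}\int_0^{1/n}\!\!\int_\R\E|Q_n(u,\xi)|^2d\xi\,du .
\end{gather*}
The following lemma is also proved in the Appendix.

\begin{Lemma}\label{l:av}
If $\{\gamma_n\}$ is admissible and $t>0$, then $\int_0^tm_n(u)du$ and $\int_0^t|m_n(u)|^2du-s_n^2L_t$ converge to zero in $L^1(\Omega)$.
\end{Lemma}

\subsection{Local perturbations}\label{ss:bump}
Fix a smooth function $b\ge0$ with compact support in $(0,1)$ and $b(1/2)=1$. Put $b^\sharp(u):=c\int_0^u(u-v)^{1/2-H}b''(v)dv$ for $u>0$, and $b^\sharp(u):=0$ otherwise. By the Beta integral, the constant $c$ can be chosen so that
\begin{equation}\label{e:sharp}
c_H\int_0^t(t-u)^{H-1/2}b^\sharp(u)du=\int_0^t(t-v)b''(v)dv=b(t).
\end{equation}
Two integrations by parts for large $u$ give $|b^\sharp(u)|\le C(1+u)^{-3/2-H}$. For $x\ge0$, define $N_x:=\sqrt n\int_0^\infty b^\sharp(nu-x)dB_u$. Then
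\begin{equation}\label{e:N}
\E[N_xX_s]=n^{-H}b(ns-x),\qquad\Var\Big[\sum_{j\ge0}y_jN_{x+j}\Big]\le C\sum_{j\ge0}y_j^2 .
\end{equation}
The identity is \eqref{e:sharp}. The inequality follows from the Cauchy--Schwarz inequality, with $C=\|b^\sharp\|_1\sup_u\sum_j|b^\sharp(u-j)|$.

\section{Proof of Theorem \ref{t:max}}\label{s:max}
We may assume that $T$ is an integer. By \eqref{e:dens} and the definition of $L^{(k)}$, it suffices to prove \eqref{e:max} for Schwartz functions. The bound \eqref{e:maxR} then follows from \eqref{e:R} by a change of variables.

\medskip\noindent\emph{Step 1: the time integral.}
Fourier inversion and Lemma \ref{l:schur}, with $w=|\hat\psi|$, give $\E|I_T[\psi]|^2\le C\|\psi\|_*^2$. Moreover,
\[
I_t[\psi]=\E_tI_T[\psi]-\frac1{2\pi}\int_\R\hat\psi(\xi)e^{-\ii\xi\lambda}\int_t^T\Ec_t(s,\xi)ds\,d\xi .
\]
By \eqref{e:E} and \eqref{e:rho}, the last term is bounded by the deterministic quantity $C\int|\hat\psi|\rho\le C\|\psi\|_*$. Doob's inequality yields the first estimate in \eqref{e:max}.

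\medskip\noindent\emph{Step 2: the discretization error at time $T$.}
Consider the signed measure
\[
\nu_n(ds):=\frac1n\sum_{i\ge1}\delta_{i/n}(ds)-ds
\]
on $(0,\infty)$, so that $\Delta^{(n)}_t[\phi]=\int_{(0,t]}\phi(X_s-\lambda)\nu_n(ds)$. Every bounded interval $J$ satisfies $|\nu_n(J)|\le1/n$. Integrating by parts, for a continuous function $\Psi$ with total variation $\mathrm{TV}_J(\Psi)$ we get
\begin{equation}\label{e:tv}
\Big|\int_J\Psi\,d\nu_n\Big|\le\frac1n\Big(\sup_J|\Psi|+\mathrm{TV}_J(\Psi)\Big).
\end{equation}
Fix $\xi,\eta$, and let $\Psi(s,s'):=\exp(-\frac12\Var[\xi X_s-\eta X_{s'}])$. For $s'>s$,
\[
\partial_{s'}\Var[\xi X_s-\eta X_{s'}]=2H(s')^{2H-1}\Big(\eta^2-\xi\eta+\xi\eta\,(1-s/s')^{2H-1}\Big).
\]
The last factor is monotone in $s'$, so it changes sign at most once. The total variation of $\Psi(s,\cdot)$ on $[s,T]$ is therefore at most twice its supremum. By \eqref{e:lnd}, this supremum is at most $e^{-c(\xi-\eta)^2s^{2H}}$. We apply \eqref{e:tv} in $s'$ and then \eqref{e:rho} in $s$, and we treat the region $s>s'$ symmetrically. This gives
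\[
\Big|\int_{(0,T]^2}\Psi(s,s')\nu_n(ds)\nu_n(ds')\Big|\le\frac Cn\rho(\xi-\eta).
\]
By Fourier inversion and Young's inequality,
\begin{equation}\label{e:DT}
\E|\Delta^{(n)}_T[\phi]|^2\le\frac Cn\int_{\R^2}|\hat\phi(\xi)\hat\phi(\eta)|\rho(\xi-\eta)d\xi\,d\eta\le\frac Cn\|\phi\|_2^2 .
\end{equation}

\medskip\noindent\emph{Step 3: the supremum.}
At a grid point $t=i/n$, write $\Delta^{(n)}_t[\phi]=\E_t\Delta^{(n)}_T[\phi]-U_t$, where
\[
U_t:=\frac1{2\pi}\int_\R\hat\phi(\xi)e^{-\ii\xi\lambda}\int_{(t,T]}\Ec_t(s,\xi)\nu_n(ds)\,d\xi .
\]
Doob's inequality and \eqref{e:DT} control the martingale. Since $t$ is a grid point, the inner integral in $U_t$ is bounded by $C|\xi|^{-1/H}$. By \eqref{e:E} and \eqref{e:dY}, the total variation of $\Ec_t(\cdot,\xi)$ has $L^p(\Omega)$-norm at most
\[
1+C_p\int_0^\infty|\xi|v^{H-1}e^{-\beta\xi^2v^{2H}/2}dv\le C_p' .
\]
So, by \eqref{e:tv}, the inner integral also has $L^p(\Omega)$-norm at most $C_p/n$. Consequently,
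\[
\|U_t\|_{L^p(\Omega)}\le C_p\int_\R|\hat\phi(\xi)|\min\{n^{-1},|\xi|^{-1/H}\}d\xi\le C_p\,n^{H/2-1}\|\phi\|_2 .
\]
Taking the maximum over the grid costs a factor $(nT+1)^{1/p}$. With $p=2/(1-H)$ we obtain $\E\max_{i\le nT}|U_{i/n}|^2\le C\|\phi\|_2^2/n$. Finally, by \eqref{e:dens},
\[
\E\sup_{t\le T}\big|\Delta^{(n)}_t[\phi]-\Delta^{(n)}_{\lfloor nt\rfloor/n}[\phi]\big|^2\le\frac1n\int_0^T\E\,\phi(X_s-\lambda)^2ds\le\frac Cn\|\phi\|_2^2 .
\]
This completes the proof.\qed

\section{Proof of Theorem \ref{t:clt}}\label{s:clt}
We first treat kernels with bounded spectrum away from the origin. The index $n$ is allowed to run through a subsequence.

\begin{Proposition}\label{p:clt}
Let $\phi_n,\psi_n\in L^2(\R)$ be real, and put
\[
\alpha_{n,1}(\xi):=n^{-1/2}\hat\phi_n(\xi),\qquad\alpha_{n,2}(\xi):=|\xi|^{-1/(2H)}\hat\psi_n(\xi).
\]
Assume that, for $j=1,2$, the functions $\alpha_{n,j}$ are bounded in $L^2(\R)$, satisfy $\|\alpha_{n,j}(\cdot+\zeta)-\alpha_{n,j}\|_2\to0$ for every $\zeta$, and vanish outside $\{k_n\le|\xi|\le K_n\}$, where $k_n\to\infty$ and $K_n/n\to0$. Assume also that $\alpha_{n,1}$ vanishes on $\{|\xi|<\delta n^H\}$ for some $\delta>0$, and that
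\begin{equation}\label{e:sn}
\frac1{2\pi}\int_\R\Big(|\alpha_{n,1}(\xi)|^2\Theta(n^{-H}\xi)+A|\alpha_{n,2}(\xi)|^2\Big)d\xi\to\sigma^2 .
\end{equation}
Then $\Delta^{(n)}[\phi_n]+I[\psi_n]\Longrightarrow\sigma W_L$.
\end{Proposition}

\begin{proof}
\emph{Step 1: reduction to a martingale.}
Take $Z_{u,v}=Y_{u,u+v}-X_u$, and define, for $v>0$,
\begin{gather*}
\pi_\xi(ds):=\hat\phi_n(\xi)\nu_n(ds)+\hat\psi_n(\xi)ds,\qquad
\omega(\xi,v):=\ii c_H\xi v^{H-1/2}e^{-\beta\xi^2v^{2H}/2},\\
\gamma_n(u,\xi,dv):=\omega(\xi,v)\,\pi_\xi(u+dv).
\end{gather*}
It\^o's formula applied to \eqref{e:E} gives
\[
\Ec_{t\wedge s}(s,\xi)=\Ec_0(s,\xi)+\int_0^{t\wedge s}e^{\ii\xi X_u}e^{\ii\xi Z_{u,s-u}}\omega(\xi,s-u)dB_u .
\]
The $L^2(\Omega)$-norm of this stochastic integral is at most $e^{-\beta\xi^2(s-t)_+^{2H}/2}$, which is integrable against $|\pi_\xi|(ds)d\xi$. The stochastic Fubini theorem therefore applies. Writing $U_t(\xi):=\int_{(t,\infty)}\Ec_t(s,\xi)\pi_\xi(ds)$, we obtain
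\begin{equation}\label{e:mart}
\int_{(0,t]}e^{\ii\xi X_s}\pi_\xi(ds)+U_t(\xi)-U_0(\xi)=\int_0^te^{\ii\xi X_u}Q_n(u,\xi)dB_u .
\end{equation}
Since $|\xi|^{-1/H}\le C/n$ on the support of $\alpha_{n,1}$, we have, for all $t$,
\[
|U_t(\xi)|\le Cn^{-1/2}|\alpha_{n,1}(\xi)|+C|\xi|^{-1/(2H)}|\alpha_{n,2}(\xi)| .
\]
Integrate \eqref{e:mart} against $e^{-\ii\xi\lambda}d\xi/(2\pi)$ and use the Cauchy--Schwarz inequality:
\[
\sup_{t\ge0}\Big|\Delta^{(n)}_t[\phi_n]+I_t[\psi_n]-\int_0^tm_n\,dB\Big|\le C\big((K_n/n)^{1/2}+k_n^{-r}\big)\to0 .
\]
The process $m_n$ is real, because $Q_n(u,-\xi)=\overline{Q_n(u,\xi)}$. In view of \eqref{e:JS} and Lemma \ref{l:av}, it remains to show that $\{\gamma_n\}$ is admissible and that $s_n^2\to\sigma^2$.

\medskip\noindent\emph{Step 2: admissibility.}
Condition (A1) is clear. Let $\ep=\beta/4$ and $\bar\omega(\xi,v):=|\xi|v^{H-1/2}e^{-\beta\xi^2v^{2H}/8}$. Then
\begin{gather*}
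e^{\ep\xi^2v^{2H}}\big(|\omega|+|\xi\,\partial_\xi\omega|\big)\le C\bar\omega,\\
\int_0^\infty\bar\omega\,dv=C|\xi|^{-1/(2H)},\qquad\int_x^\infty\bar\omega^2dv=Ce^{-\beta\xi^2x^{2H}/4}.
\end{gather*}
For $|\xi|\ge\delta n^H/2$, Minkowski's inequality gives
\begin{multline*}
\bigg(n\int_0^{1/n}\Big(\int_{v>0}\bar\omega(\xi,v)|\nu_n|(u+dv)\Big)^2du\bigg)^{1/2}\\
\le C|\xi|^{-1/(2H)}+n^{-1/2}\sum_{i\ge0}\Big(\int_{i/n}^{(i+1)/n}\bar\omega^2dv\Big)^{1/2}\le Cn^{-1/2}.
\end{multline*}
Write $\gamma_n=\alpha_{n,1}\gamma_{n,1}+\alpha_{n,2}\gamma_{n,2}$, where $\gamma_{n,1}:=\sqrt n\,\omega\,\nu_n(u+dv)$ and $\gamma_{n,2}:=|\xi|^{1/(2H)}\omega\,dv$. Fix $\zeta$, let $n$ be large, and let $\xi$ lie within distance $|\zeta|$ of the support of $\alpha_{n,j}$. By the preceding bounds, the quadratic mean of $\gamma_{n,j}^\ep(\cdot,\xi)$ over a period is at most $C$. The quadratic mean of the total mass of $|\partial_\xi\gamma_{n,j}|$ is at most $C/k_n$. The first fact gives (A2). Together, they give
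\[
\|\gamma_n(\cdot,\cdot+\zeta,\cdot)-\gamma_n\|_{n,0}\le C\sum_{j=1,2}\|\alpha_{n,j}(\cdot+\zeta)-\alpha_{n,j}\|_2+C|\zeta|/k_n\to0,
\]
which is (A3).

\medskip\noindent\emph{Step 3: the variance.}
Fix $n$ and $\xi\ne0$, and let $t\to\infty$ in \eqref{e:mart}. The terms $U_t(\xi)$ are bounded, and $\E|Q_n(u,\xi)|^2$ is $1/n$-periodic in $u$. By the It\^o isometry,
\begin{align}
n\int_0^{1/n}\E|Q_n(u,\xi)|^2du&=\lim_{t\to\infty}\frac1t\int_{(0,t]^2}e^{-\xi^2|s-s'|^{2H}/2}\,\pi_\xi(ds)\overline{\pi_\xi}(ds')\notag\\
&=\frac1n|\hat\phi_n(\xi)|^2\Theta(n^{-H}\xi)+A|\xi|^{-1/H}|\hat\psi_n(\xi)|^2 .\label{e:var}
\end{align}
Indeed, if both measures in the double integral are $\frac1n\sum_i\delta_{i/n}$, the limit equals $\frac1n\sum_{k\in\Z}e^{-\xi^2|k/n|^{2H}/2}$. If one or both are replaced by Lebesgue measure, it equals $A|\xi|^{-1/H}$. Thus $s_n^2$ is the left side of \eqref{e:sn}.
\end{proof}

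We now prove Theorem \ref{t:clt}. Put $k_n:=\log(1/h)$ and $K_n:=\sqrt{n/h}$. Then
\[
k_n\to\infty,\qquad k_nh\to0,\qquad K_nh\to\infty,\qquad K_n/n\to0 .
\]

\noindent\emph{The time integral.}
Assume (E) or (C). Let $\psi_n^0:=h^{-r}V(h)^{-1/2}f^P_h$, and let $\hat\psi_n$ be the restriction of $\hat\psi^0_n$ to $\{k_n\le|\xi|\le K_n\}$. With $F(\xi):=|\xi|^{-1/(2H)}(\hat f(\xi)-P(\xi))$, a change of variables gives
\[
V(h)\|\psi^0_n-\psi_n\|_*^2\le\int_{|\xi|\le h}|F(\xi)|^2\Big|\frac\xi h\Big|^{1/H}d\xi+\big(V(h)-V(k_nh)\big)+V(K_nh).
\]
Under (E) the three terms tend to zero, while $V(h)\to V(0)>0$. Under (C) they are $o(\log(1/h))$. In both cases, $\|\psi_n^0-\psi_n\|_*\to0$, so that $I[\psi_n^0]$ may be replaced by $I[\psi_n]$, by Theorem \ref{t:max}.

For this choice, $\alpha_{n,2}(\xi)=(h/V(h))^{1/2}F_n(h\xi)$, where $F_n:=F\one_{\{k_nh\le|\xi|\le K_nh\}}$. Hence $\|\alpha_{n,2}\|_2\to1$, and the translation hypothesis of Proposition \ref{p:clt} reads
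\[
\|F_n(\cdot+h\zeta)-F_n\|_2^2=o(V(h)).
\]
Under (E) this holds because $F_n\to F$ in $L^2$. Under (C), let $\tilde F_n(\xi):=z\xi^{-1/2}\one_{[k_nh,1]}(\xi)$ for $\xi>0$, extended to $\xi<0$ by conjugation. Then $\|F_n-\tilde F_n\|_2^2=o(V(h))$, and
\[
\|\tilde F_n(\cdot+h\zeta)-\tilde F_n\|_2^2\le2h|\zeta|\,\|\tilde F_n\|_\infty\mathrm{TV}(\tilde F_n)\le C|\zeta|/k_n .
\]
So the hypothesis holds in this case too.

\medskip\noindent\emph{The discretization error.}
Suppose that $\theta_n:=n^Hh\to\theta<\infty$. Let $\tilde f$ be a real function whose Fourier transform belongs to $C_c^\infty(\R\setminus\{0\})$, and put $\phi_n:=\sqrt{nh}\,\tilde f_h$. Then $\alpha_{n,1}(\xi)=\sqrt h\,\hat{\tilde f}(h\xi)$ satisfies the hypotheses of Proposition \ref{p:clt}, and it contributes $\sigma_\theta(\tilde f)^2$ to \eqref{e:sn}. Such functions $\tilde f$ are dense in $L^2$, and Theorem \ref{t:max} gives, uniformly in $n$,
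\[
\E\sup_{t\le T}\big|\sqrt{nh}\,\Delta^{(n)}_t[f_h]-\Delta^{(n)}_t[\phi_n]\big|^2\le C\|f-\tilde f\|_2^2 .
\]

\noindent\emph{Conclusion.}
Let $x_n\to x$ and $y_n\to y$. We apply Proposition \ref{p:clt} to $(x_n\phi_n,y_n\psi_n)$ and then let $\tilde f\to f$. This yields
\begin{equation}\label{e:joint}
x_n\sqrt{nh}\,\Delta^{(n)}[f_h]+y_nI[\psi^0_n]\Longrightarrow\Big(x^2\sigma_\theta(f)^2+\frac{Ay^2}{2\pi}\Big)^{1/2}W_L .
\end{equation}
If $y_n\equiv0$, neither (E) nor (C) is needed. If $x=0$, the first term is negligible by Theorem \ref{t:max}, and no assumption on $\theta_n$ is needed. This proves (i) and (ii).

For (iii), take $x_n=(nh)^{-1/2}/v_n$ and $y_n=h^rV(h)^{1/2}/v_n$. Then
\[
x_n^2\sigma_{\theta_n}(f)^2+\frac{Ay_n^2}{2\pi}=1,\qquad x_n^{-2}=\sigma_{\theta_n}(f)^2+\frac A{2\pi}\theta_n^{1/H}V(h).
\]
Since $\sigma_0(f)>0$ and $\liminf V(h)>0$, the sequences $x_n$ and $y_n$ are bounded, and $x_n\to0$ whenever $\theta_n\to\infty$. Every subsequence has a further subsequence along which $x_n$, $y_n$ and $\theta_n\in[0,\infty]$ converge. Along it, \eqref{e:joint} gives $R^{(n)}/v_n\Longrightarrow W_L$.\qed

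\section{Proofs of Theorems \ref{t:iff} and \ref{t:low}}\label{s:opt}
In this section $h=n^{-H}$, the time $t>0$ is fixed, and $\Xi_s:=n^H(X_s-\lambda)$. In Theorem \ref{t:iff}, the implication (c)$\Rightarrow$(a) and formula \eqref{e:sigma} follow from Theorem \ref{t:clt}; if $f=0$, then (E) forces $P=0$ and there is nothing to prove. The implication (a)$\Rightarrow$(b) is clear. We prove (b)$\Rightarrow$(c) in the next two subsections.

\subsection{Square integrability is necessary}
Suppose that $f\in L^1\setminus L^2$. Choose a real Schwartz function whose Fourier transform equals $P$ near the origin. By \eqref{e:maxR}, its normalized remainder is bounded in $L^2(\Omega)$. Subtracting it from $f$, we may assume that $P=0$. We must then show that
\[
F_n:=n^{(H-1)/2}\sum_{1\le i\le nt}f(\Xi_{i/n})
\]
has no tight subsequence.

By \eqref{e:N}, $\Cov[N_{j-1/2},\Xi_{i/n}]=\one_{\{i=j\}}$. Hence, for real numbers $y_i$,
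\[
\sum y_i^2=\Cov\Big[\sum y_jN_{j-1/2},\sum y_i\Xi_{i/n}\Big]\le C\Big(\sum y_i^2\Big)^{1/2}\Var\Big[\sum y_i\Xi_{i/n}\Big]^{1/2}.
\]
So the covariance matrix of $(\Xi_{i/n})_{1\le i\le nt}$ dominates $\delta\,\mathrm{Id}$, with $\delta>0$ independent of $n$. On an extension of the probability space we can therefore write $\Xi_{i/n}=\Xi_i'+\eta_i$, where the $\eta_i$ are i.i.d.\ $\mathcal N(0,\delta)$ and independent of the vector $\Xi'$. Let $\E'$ denote conditional expectation given $\Xi'$.

Fix $\tau\ne0$ and put $Y_i:=\tau n^{(H-1)/2}f(\Xi_{i/n})$. These variables are conditionally independent, and
\[
1-|\E'e^{\ii Y_i}|^2=\E'|e^{\ii Y_i}-1|^2-|\E'(e^{\ii Y_i}-1)|^2\ge\E'|e^{\ii Y_i}-1|^2-(\E'|Y_i|)^2 .
\]
It follows that
\[
|\E'e^{\ii\tau F_n}|^2\le\exp(T_n'-\E'T_n),\qquad T_n:=\sum_i|e^{\ii Y_i}-1|^2,\quad T_n':=\sum_i(\E'|Y_i|)^2 .
\]
Since $\E'|f(\Xi_{i/n})|\le C\|f\|_1$, the bound \eqref{e:dens} gives $\E T_n'\le Cn^{H-1}\sum_{i\le nt}i^{-H}\le C$. On the other hand, let $\phi:=f^2\one_{\{|f|\le K\}}\in L^1\cap L^2$. For large $n$ we have $T_n\ge\frac{\tau^2}2S^{(n)}_t[\phi_h]$, and the right side converges to $\frac{\tau^2}2\mu[\phi]L_t$ by \eqref{e:lln}. Since $\mu[\phi]\to\infty$ with $K$, we get $T_n\to\infty$ in probability on $\{L_t>0\}$.

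By the conditional Markov inequality, $\Pb(T_n>M^2,\ \E'T_n\le M)\le1/M$. Also $\Pb(T_n'>M/2)\le C/M$. Therefore
\[
\limsup_n|\E e^{\ii\tau F_n}|\le\Pb(L_t=0)+C/M+e^{-M/4}
\]
for every $M>0$. Thus the left side is at most $\Pb(L_t=0)<1$ for every $\tau\ne0$. No subsequence of $F_n$ can then converge in law, since the limiting characteristic function would be discontinuous at zero.

\subsection{Finite energy is necessary}
Assume now that $f\in L^2$ and that (b) holds. Define $\varphi$ by $\hat\varphi:=(\hat f-P)\one_{[-1,1]}$. It is smooth, with bounded derivatives. By Theorem \ref{t:max}, the variable
\[
F_n:=h^{-r}I_t[\varphi_h]=n^{(1+H)/2}\int_0^t\varphi(\Xi_s)ds
\]
differs from $n^{(1-H)/2}R^{(n)}_t$ by a sequence that is bounded in $L^2(\Omega)$. So $F_n$ has a tight subsequence, and hence
\begin{equation}\label{e:tight}
\limsup_n\E\Big[\frac{L_t}{1+F_n^2}\Big]>0 .
\end{equation}

For $\phi,\chi\in L^2(\R)$ and $v\ge0$, put
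\[
\Gamma_n(\phi,\chi;v):=n^H\int_0^{(t-v/n)_+}\phi(\Xi_{s+v/n})\chi(\Xi_s)ds .
\]
By \eqref{e:dens}, $\E|\Gamma_n(\phi,\chi;v)|\le C\|\phi\|_2\|\chi\|_2$, uniformly in $n$ and $v$. We claim that
\begin{equation}\label{e:Gamma}
\Gamma_n(\phi,\chi;v)\to\frac{L_t}{2\pi}\int_\R\hat\phi(\xi)\overline{\hat\chi(\xi)}e^{-\xi^2v^{2H}/2}d\xi\qquad\text{in }L^1(\Omega).
\end{equation}
By density we may take $\hat\phi,\hat\chi\in C_c^\infty(\R\setminus\{0\})$. Replacing the upper limit of integration by $t$ then costs $O(n^{H-1})$. Take $Z_{u,v}=X_{u+v}-X_u$. The sequences $n^{-H/2}\hat\phi(n^{-H}\xi)\delta_{v/n}$ and $n^{-H/2}\hat\chi(n^{-H}\xi)\delta_0$ are admissible. The associated processes $m_n$ are $n^{H/2}\phi(\Xi_{u+v/n})$ and $n^{H/2}\chi(\Xi_u)$. So \eqref{e:Gamma} follows from Lemma \ref{l:av} by polarization.

We now differentiate $F_n$ in a suitable adapted direction. Fix an integer $J$. For $0\le j\le J$, let $E_j:=\{2^{-j-1}<|\xi|\le2^{-j}\}$ and
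\[
\tau_j:=2^{j/H},\qquad\hat\chi_j(\xi):=4^j\,\ii\xi\,\hat\varphi(\xi)\one_{E_j}(\xi),\qquad b_j^\sharp(u):=\tau_j^{-H-1/2}b^\sharp(u/\tau_j).
\]
Define
\[
\mathcal V_J:=\sum_{j=0}^J\tau_j\int_{E_j}|\hat\varphi|^2,\qquad
\Phi_u:=n^{1+H/2}\sum_{j=0}^J\int_0^tb_j^\sharp(n(u-s))\chi_j(\Xi_s)ds\quad(u\ge0).
\]
Condition (E) is equivalent to $\sup_J\mathcal V_J<\infty$. The process $\Phi$ is real and square integrable. It is adapted, because $b^\sharp$ vanishes on $(-\infty,0]$. Let $D$ be the Malliavin derivative with respect to $B$. The duality between $D$ and the It\^o integral \cite[Section 1.3]{Nua} gives
\begin{equation}\label{e:dual}
\E\bigg[\frac{\int_0^\infty D_uF_n\,\Phi_u\,du}{1+F_n^2}\bigg]=\E\Big[\arctan(F_n)\int_0^\infty\Phi\,dB\Big]\le\frac\pi2\Big(\E\int_0^\infty\Phi_u^2du\Big)^{1/2}.
\end{equation}

For $0\le u\le t$ we have $D_uF_n=c_Hn^{(1+3H)/2}\int_u^t(s-u)^{H-1/2}\varphi'(\Xi_s)ds$, and $D_uF_n=0$ for $u>t$. By \eqref{e:sharp} and \eqref{e:Gamma},
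\[
\int_0^\infty D_uF_n\,\Phi_u\,du=\sum_j\int_0^{\tau_j}b(v/\tau_j)\Gamma_n(\varphi',\chi_j;v)dv\to d_JL_t\qquad\text{in }L^1(\Omega),
\]
where
\[
d_J:=\frac1{2\pi}\sum_j\int_{E_j}4^j\xi^2|\hat\varphi(\xi)|^2\int_0^{\tau_j}b(v/\tau_j)e^{-\xi^2v^{2H}/2}dv\,d\xi\ge c\,\mathcal V_J .
\]
The last inequality holds because $4^j\xi^2\ge1/4$ and $\xi^2v^{2H}\le1$ in the domain of integration.

Next, let $B_{jk}(v):=\int_\R b_j^\sharp(u+v)b_k^\sharp(u)du$, which is integrable in $v$. Then
\[
\int_0^\infty\Phi_u^2du=2\sum_{j,k}\int_0^\infty B_{jk}(v)\Gamma_n(\chi_k,\chi_j;v)dv .
\]
We pass to the limit by \eqref{e:Gamma} and dominated convergence. The terms with $j\ne k$ vanish, since the sets $E_j$ are disjoint. As $\|b_j^\sharp\|_1^2=C\tau_j4^{-j}$ and $\|\chi_j\|_2^2\le4^j\int_{E_j}|\hat\varphi|^2$, we find
\[
\lim_n\E\int_0^\infty\Phi_u^2du\le C\sum_j\|b_j^\sharp\|_1^2\|\chi_j\|_2^2\le C\,\mathcal V_J .
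\]
The constants $c$ and $C$ do not depend on $J$. Inserting both limits in \eqref{e:dual} gives
\[
\mathcal V_J\limsup_n\E\Big[\frac{L_t}{1+F_n^2}\Big]\le C\,\mathcal V_J^{1/2}.
\]
By \eqref{e:tight}, $\mathcal V_J$ is bounded. This proves (E) and completes the proof of Theorem \ref{t:iff}.\qed

\subsection{Proof of Theorem \ref{t:low}}
The upper bound and the last assertion follow from \eqref{e:maxR}. Suitable kernels exist: take a Schwartz function with $\hat f(\xi)=(\ii\xi)^\ell$ near zero.

For the lower bound, let $\chi:=p_1^{(\ell+1)}$ and
\[
M_n:=\sum_{i=1}^{\lfloor nt\rfloor-1}N_i\,\chi(\Xi_{i/n}).
\]
Since $b$ vanishes on $\Z$, \eqref{e:N} shows that $(N_i)_{i\ge1}$ is independent of $(X_{i/n})_{i\ge1}$. Hence $M_n$ is orthogonal to every square integrable function of the observations. Moreover, by \eqref{e:N} and \eqref{e:dens},
\[
\E M_n^2\le C\sum_i\E\chi(\Xi_{i/n})^2\le Cn^{1-H}.
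\]
By the Cauchy--Schwarz inequality, it suffices to show that $n^{-H\ell}\E[L^{(\ell)}_tM_n]$ has a positive limit.

Gaussian integration by parts and \eqref{e:N} give
\[
\E\big[I_t[p_\ep^{(\ell)}]M_n\big]=n^{-H-1}\sum_i\int_0^1b(v)\,\E\big[p_\ep^{(\ell+1)}(X_{(i+v)/n}-\lambda)\chi(\Xi_{i/n})\big]dv .
\]
We apply Fourier inversion to both factors, with frequencies $n^Hx$ and $\zeta-n^Hx$, and let $\ep\to0$. The result is
\begin{multline*}
n^{-H\ell}\E[L^{(\ell)}_tM_n]=\frac1{4\pi^2n}\sum_i\int_0^1b(v)\int_{\R^2}(\ii x)^{\ell+1}\,\overline{\hat\chi(x-n^{-H}\zeta)}\\
\times\E\big[e^{\ii\zeta(X_{i/n}-\lambda)+\ii xn^H(X_{(i+v)/n}-X_{i/n})}\big]dx\,d\zeta\,dv .
\end{multline*}
Write $\frac1n\sum_i$ as an integral over $s$, with $i=\lceil ns\rceil$. On the support of $b$, the variable $v$ is bounded away from zero. So \eqref{e:lnd} bounds the integrand by $C|x|^{\ell+1}e^{-c\zeta^2s^{2H}-cx^2}$, which is integrable. This justifies the limit in $\ep$, and it allows us to let $n\to\infty$. For $s>0$, the covariance of $X_{i/n}$ and $n^H(X_{(i+v)/n}-X_{i/n})$ is $O(n^{H-1}+n^{-H})$. Therefore
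\[
n^{-H\ell}\E[L^{(\ell)}_tM_n]\to\frac{\E L_t}{2\pi}\int_0^1\!\!\int_\R b(v)\,x^{2\ell+2}e^{-x^2(1+v^{2H})/2}dx\,dv>0 ,
\]
as required.\qed

\section{Proof of Theorem \ref{t:rep}}\label{s:rep}
We may assume that $f\ne0$. Put $h=n^{-a}$, so that $G^{(n)}=nh\,S^{(n)}[f_h]$. Recall that $\hat f(\xi)=(\ii\xi)^\ell\hat g(\xi)$, where $\hat g$ is bounded and continuous.

Point (1) follows from \eqref{e:lln}. In point (2) we have $h^{-\ell}=\sqrt{nh}$ and $n^Hh\to0$. By Theorem \ref{t:max}, $h^{-\ell}I[f_h]\to\mu[g]L^{(\ell)}$ uniformly on $[0,T]$ in probability, and Theorem \ref{t:clt}(i) applies to $h^{-\ell}\Delta^{(n)}[f_h]$.

For points (3) and (4), take $P=0$ and note that $(nh)^{-1}=h^{2r}n^{a/H-1}\le h^{2r}$. In point (3), if $\mu[g]\ne0$, then (C) holds, $V(h)\sim2a\mu[g]^2\log n$, and Theorem \ref{t:clt}(iii) applies. If $\mu[g]=0$, the right side of \eqref{e:maxR} is $o(h^{2r}\log n)$. In point (4) we have $\ell>r$, so (E) holds and Theorem \ref{t:clt}(iii) applies again.

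In point (5), $\|f_h\|_*^2\le Ch^{2(\ell\wedge r)}\log n$, whence
\[
nh\|f_h\|_*^2\le Cn^{1-a/(H\vee H_\ell)}\log n\to0 .
\]
Thus $\sqrt{nh}\,I[f_h]$ is negligible, and Theorem \ref{t:clt}(i) applies with $\theta=0$.

It remains to prove (6). Let $w$ be a real step function supported in $[0,T]$, and put $F(s,x):=e^{\ii w(s)f(x)}-1$ and $\bar F(s):=\int F(s,x)dx$. Let $\mathbb Q$ be the probability with density $e^{N-\Var[N]/2}$, where $N$ is a finite linear combination of values of $X$. These densities span a dense subspace of $L^1(\sigma(X))$. It therefore suffices to show that
\begin{equation}\label{e:poi}
\E_{\mathbb Q}\prod_{i\ge1}\Big(1+F\big(\tfrac in,n(X_{i/n}-\lambda)\big)\Big)\to\E_{\mathbb Q}\exp\Big(\int_0^T\bar F(s)dL_s\Big).
\end{equation}
Under $\mathbb Q$, the process $X$ is a fBm plus a continuous deterministic function. For $0=s_0<s_1<\dots<s_k$, the density $q_{\vec s}(\vec x)$ of $(X_{s_j}-\lambda)_{1\le j\le k}$ is continuous in $(\vec s,\vec x)$. Successive conditioning bounds it by $C^k\prod_j(s_j-s_{j-1})^{-H}$. Expanding the product, the left side of \eqref{e:poi} becomes
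\[
1+\sum_{k\ge1}n^{-k}\sum_{1\le i_1<\dots<i_k\le nT}\int_{\R^k}\prod_{j=1}^kF(i_j/n,x_j)\,q_{\vec i/n}(\vec x/n)\,d\vec x .
\]
Write the inner sum as an integral over $\vec v$, with $i_j-i_{j-1}=\lceil nv_j\rceil$ and $i_0=0$. The integrand is bounded by $C^k\one_{\{\sum v_j\le T\}}\prod_jv_j^{-H}|f(x_j)|$. The integral of this bound is at most $C^k/\Gamma(1+k(1-H))$, which is summable in $k$. By dominated convergence, the limit is
\[
1+\sum_{k\ge1}\int_{0<s_1<\dots<s_k<T}\prod_{j=1}^k\bar F(s_j)\,q_{\vec s}(0)\,d\vec s .
\]
By the same expansion and the same domination, this series is the limit as $\ep\to0$ of $\E_{\mathbb Q}\exp(\int_0^T\bar F(s)p_\ep(X_s-\lambda)ds)$. Since $\operatorname{Re}\bar F\le0$, the latter converges to the right side of \eqref{e:poi}.\qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:schur}]
We first show that, for every function $y\ge0$,
\begin{equation}\label{e:schur}
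\int_{\R^2}y(\xi)y(\eta)\rho(\xi-\eta)\rho(\eta)d\xi\,d\eta\le C\int_\R y^2\rho .
\end{equation}
Where $1+|\xi|\le2(1+|\eta|)$, we have $\rho(\eta)\le C\sqrt{\rho(\xi)\rho(\eta)}$, and Young's inequality applies. Elsewhere $\rho(\xi-\eta)\le C\rho(\xi)$, and we use $(\int y\rho)^2\le\|\rho\|_1\int y^2\rho$. This proves \eqref{e:schur}.

Now let $1\le i\le j\le nT$, $u\in[\frac in,\frac{i+1}n]$ and $u'\in[\frac jn,\frac{j+1}n]$. By \eqref{e:lnd},
\[
\Var[\xi X_u-\eta X_{u'}]\ge c(\xi-\eta)^2(i/n)^{2H}+c\eta^2\big((j-i-1)_+/n\big)^{2H}.
\]
Integrate over each pair of cells and sum, using \eqref{e:rho}. By symmetry in $i$ and $j$, the integral in the lemma is at most
\[
C\int_{\R^2}\bar w(\xi)\bar w(\eta)\rho(\xi-\eta)\Big(\rho(\eta)+\frac1n\Big)d\xi\,d\eta .
\]
We conclude by \eqref{e:schur} and Young's inequality. The second assertion follows by letting $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:av}]
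\emph{Step 1: preliminary bounds.}
For both fields, the law of $(Z_{u,v})_{v\ge0}$ does not depend on $u$, and $\Var[Z_{u,v}]\le v^{2H}$. In addition,
\begin{equation}\label{e:covZ}
|\E[Z_{u,v}Z_{u',v'}]|\le C(vv')^H\Big(\frac{v+v'}{|u-u'|}\Big)^{1-H}.
\end{equation}
If $|u-u'|\le2(v+v')$, this is the Cauchy--Schwarz inequality. Otherwise, say that $u<u'$. Then $Z_{u,v}$ is $\Fc_{u+v}$-measurable, and $\E_{u+v}Z_{u',v'}=Y_{u+v,u'+v'}-Y_{u+v,u'}$. By \eqref{e:dY}, the last variable has $L^2(\Omega)$-norm at most $Cv'|u-u'|^{H-1}$, and \eqref{e:covZ} follows.

Let $\ep$ be as in (A2). If $Y,Y_1,\dots,Y_k$ are jointly Gaussian and $k\le4$, then
\[
\frac12\Var\Big[Y+\sum Y_j\Big]\ge\frac\ep4\Var\Big[Y+\sum Y_j\Big]\ge\frac\ep8\Var[Y]-\ep\sum\Var[Y_j].
\]
We apply this with $Y_j=\pm\xi_jZ_{u_j,v_j}$, and with $Y$ a linear combination of values of $X$. If each $Q^{(j)}$ is $Q_n(u_j,\xi_j)$ or its conjugate, we obtain
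\begin{equation}\label{e:dec}
\Big|\E\Big[e^{\ii Y}\prod_{j=1}^kQ^{(j)}\Big]\Big|\le e^{-\ep\Var[Y]/8}\prod_{j=1}^k\gamma_n^\ep(u_j,\xi_j).
\end{equation}

Put $\Lambda_n^*(u):=\int\gamma_n^\ep(u,\xi)^2d\xi$. By (A2), its integral over any interval of length $1/n$ is at most $C/n$. In particular, $s_n$ is bounded. Since $|m_n(u)|^2\le K_n\Lambda_n^*(u)$ and $K_n/n\to0$, we may discard the interval $[0,1/n]$ from both integrals in the lemma. By \eqref{e:dec} and Lemma \ref{l:schur}, with $w=\gamma_n^\ep$,
\[
\E\Big|\int_{1/n}^tm_n(u)du\Big|^2\le C\Big(\rho(k_n)+\frac1n\Big)\|\gamma_n\|_{n,\ep}^2\to0 .
\]
This proves the first assertion.

\medskip\noindent\emph{Step 2: high frequencies.}
Define
\[
\Lambda_n(u,\zeta):=\int_\R Q_n(u,\eta+\zeta)\overline{Q_n(u,\eta)}d\eta,\qquad
\Upsilon_n(\zeta):=\int_{1/n}^te^{\ii\zeta(X_u-\lambda)}\Lambda_n(u,\zeta)du .
\]
Then $|\Lambda_n(u,\zeta)|\le\Lambda_n^*(u)$, $|\Upsilon_n(\zeta)|\le C$, and
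\begin{equation}\label{e:bracket}
\int_{1/n}^t|m_n(u)|^2du=\frac1{4\pi^2}\int_{|\zeta|\le2K_n}\Upsilon_n(\zeta)d\zeta .
\end{equation}
By \eqref{e:dec} with $k=4$ and the Cauchy--Schwarz inequality,
\[
\big|\E\big[e^{\ii\zeta X_u-\ii\zeta'X_{u'}}\Lambda_n(u,\zeta)\overline{\Lambda_n(u',\zeta')}\big]\big|\le\Lambda_n^*(u)\Lambda_n^*(u')\,e^{-\ep\Var[\zeta X_u-\zeta'X_{u'}]/8}.
\]
Lemma \ref{l:schur}, with $w(u,\zeta)=\Lambda_n^*(u)\one_{\{K<|\zeta|\le2K_n\}}$, now gives
\begin{equation}\label{e:high}
\E\Big|\int_{K<|\zeta|\le2K_n}\Upsilon_n(\zeta)d\zeta\Big|^2\le C\big(K^{-2r}+K_n/n\big)\qquad(K>0).
\end{equation}

\medskip\noindent\emph{Step 3: a fixed frequency.}
We show that, for every $\zeta$,
\begin{equation}\label{e:low}
\Upsilon_n(\zeta)-2\pi s_n^2\int_0^te^{\ii\zeta(X_u-\lambda)}du\to0\qquad\text{in }L^1(\Omega).
\end{equation}
For $|\eta|\ge k_n$ we have $\E|e^{\ii\zeta Z_{u,v}}-1|\le|\zeta|v^H\le C|\zeta|k_n^{-1}e^{\ep\eta^2v^{2H}}$. Hence, for all $\eta$,
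\[
\E|Q_n(u,\eta+\zeta)-Q_n(u,\eta)|\le\big|\gamma_n(u,\eta+\zeta,\cdot)-\gamma_n(u,\eta,\cdot)\big|([0,\infty))+C|\zeta|k_n^{-1}\gamma_n^\ep(u,\eta).
\]
Since $|Q_n|\le\gamma_n^\ep$, conditions (A2) and (A3) give $\E\int_0^t|\Lambda_n(u,\zeta)-\Lambda_n(u,0)|du\to0$. So we may replace $\Lambda_n(u,\zeta)$ by $\Lambda_n(u,0)$.

Centered jointly Gaussian variables satisfy $|\Cov[e^{\ii Y},e^{\ii Y'}]|\le|\E[YY']|$. Take
\[
Y=\eta(Z_{u,v_1}-Z_{u,v_2}),\qquad Y'=\eta'(Z_{u',v_3}-Z_{u',v_4}),\qquad|\eta|,|\eta'|\ge k_n .
\]
Put $x_j:=|\eta|v_j^H$ for $j=1,2$, and $x_j:=|\eta'|v_j^H$ for $j=3,4$. Then $v_j\le(x_j/k_n)^{1/H}$, and \eqref{e:covZ} gives
\[
|\E[YY']|\le C\big(k_n^{1/H}|u-u'|\big)^{H-1}e^{\ep\sum_jx_j^2}.
\]
Integrating against the four measures, and then in $\eta$ and $\eta'$, we obtain
\[
\big|\Cov[\Lambda_n(u,0),\Lambda_n(u',0)]\big|\le C\Lambda_n^*(u)\Lambda_n^*(u')\min\Big\{1,\big(k_n^{1/H}|u-u'|\big)^{H-1}\Big\}.
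\]
So, for $s\le t$ and every $\delta>0$, the variance of $\int_0^s\Lambda_n(u,0)du$ is at most
\[
C(\delta+1/n)+C(k_n^{1/H}\delta)^{H-1}.
\]
By periodicity, its mean is $2\pi s_n^2s+O(1/n)$. Thus $\int_0^s(\Lambda_n(u,0)-2\pi s_n^2)du\to0$ in $L^2(\Omega)$ for every $s\le t$. We also have the deterministic bound $\int_0^t|\Lambda_n(u,0)-2\pi s_n^2|du\le C$. Approximating the bounded continuous process $e^{\ii\zeta(X_u-\lambda)}$ uniformly by step processes on deterministic partitions, we get \eqref{e:low}.

\medskip\noindent\emph{Step 4: conclusion.}
By bounded convergence, \eqref{e:low} can be integrated over $|\zeta|\le K$. Let $\psi_K$ be the function with Fourier transform $\one_{[-K,K]}$. From \eqref{e:bracket} and \eqref{e:high},
\[
\limsup_n\E\Big|\int_0^t|m_n(u)|^2du-s_n^2I_t[\psi_K]\Big|\le CK^{-r}.
\]
As $K\to\infty$ we have $\|\psi_K-\delta_0\|_*\to0$. So $I_t[\psi_K]\to L_t$ in $L^2(\Omega)$ by Theorem \ref{t:max}, whose proof does not use the present lemma. This completes the proof.
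\end{proof}

\end{document}
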